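\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainagain}{Theorem 1}

\title{A Short Proof of the Rigidity of Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is {\em rigid} if the identity is its only automorphism. Linial and Mosheiff proved that for $\omega(\frac1n)\le p\le n^{-\frac12-\epsilon}$ the $2$-core of a $G(n,p)$ graph is rigid whp. We give a short, self-contained proof for this whole range, using only union bounds. The edges that meet the support of an automorphism form a graph with no leaves. Their symmetry forces them to be few, and the absence of leaves forces them to be many.
\end{abstract}

\section{Introduction}

Symmetry is expensive, and a random graph can seldom afford it. By results of Erd\H{o}s and R\'enyi \cite{ER63} and Wright \cite{Wri71}, a $G(n,p)$ graph with $p\le\frac12$ is rigid whp once $np-\log n\to\infty$. Sparser graphs have cheap symmetries, such as the exchange of two isolated vertices. Linial and Mosheiff \cite[Theorem 1]{LM17} showed that, as long as the average degree tends to infinity, no symmetry is left when one passes to the $2$-core. The purpose of this paper is to give a simpler proof of their theorem:

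\begin{theorem}\label{thm:main}
Fix $\epsilon>0$, and let $p=p(n)$ satisfy $np\to\infty$ and $p\le n^{-\frac12-\epsilon}$. Then whp the $2$-core of a $G(n,p)$ graph is rigid.
\end{theorem}

In particular, whp every automorphism of the graph fixes the $2$-core pointwise. The theorem says more than this, since an automorphism of the $2$-core need not extend to the whole graph.

\medskip
{\bf General strategy of the proof:} Let $S$ be the set of vertices moved by a nontrivial automorphism $\pi$ of the $2$-core, and let $F$ be the set of edges of the $2$-core that meet $S$. We prove two conflicting bounds on $|F|$. First, $|F|=O(|S|)$. Roughly speaking, this is because an edge at a given vertex of $S$ can be chosen in $n$ ways, while the edge and its image are both present with probability only $p^2$. Second, $|F|=\omega(|S|)$. Here we forget $\pi$ and remember only that $F$ has no leaves: a fixed neighbor of $v\in S$ is also a neighbor of $\pi(v)$. So $F$ has at least as many edges as vertices, and the expected number of such subgraphs with $m$ edges is $(O(np))^m$. If $|S|=\Omega(m)$, this is outweighed by the probability $e^{-\Omega(npm)}$ that $S$ sends no further edge into the $2$-core.

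\medskip
The proof in \cite{LM17} compares the degrees seen along pairs of short cycles. It needs anticoncentration estimates for multinomial distributions, a bound on the diameter, and a separate analysis of the vertices near the boundary of the $2$-core. Rigidity of the core of the giant component for $np\to\infty$ was proved earlier, and independently, by {\L}uczak \cite{Luc88}; for his work we rely on the account in \cite{VZ24}. More recently, Anastos, Kwan and Moore \cite{AKM24} described, for every $p$, how the automorphisms of a $G(n,p)$ graph act on its $2$-core. Verbitsky and Zhukovskii \cite{VZ24} described the automorphisms of the $2$-core itself for $p=O(\frac1n)$. Both papers analyze color refinement, the first through expansion and anticoncentration, the second through contiguous models of the giant component. None of these tools is needed below. One argument covers all $p$ and all sizes of $S$, and we quote no result about random graphs.

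Several of our ingredients have precedents. Taking a union bound over permutations according to the size of their support is classical \cite{ER63,KSV02}. The subgraph formed by the edges that meet the support is used for random graphs with given degrees by Brick, Gao and Southwell \cite{BGS20}, who build on McKay and Wormald \cite{MW84}. They too treat separately the permutations that move many vertices of low degree. Our upper bound on $|F|$ (Lemma~\ref{lem:few}) is an easy version of the estimate for weak $k$-core alignments of Cullina, Kiyavash, Mittal and Poor \cite{CKMP18}. Van de Berg and Van Werde \cite{BW26} use minimum degree $2$ in a related way, to find short cycles near a switching of bounded size. What makes the present proof short is the lower bound (Lemma~\ref{lem:many}), which disposes of all supports of bounded average degree in a single count.

\section{Technical Preliminaries}

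\paragraph{Graph theory:} Throughout, $G=(V,E)$ is a $G(n,p)$ graph. For $A\subseteq V$ we write $G-A$ for the subgraph induced by $V\setminus A$. A {\em pair} is a $2$-element subset of $V$. If $F$ is a set of pairs, then $V(F)$ is their union. The {\em support} of a permutation is the set of points that it moves.

The {\em $2$-core} of a graph $H$ is the union of all its subgraphs of minimum degree at least $2$. It is an induced subgraph, and as in \cite{LM17} we call its vertex set $R(H)$. Two facts are immediate from the definition. The vertices outside $R(H)$ induce a forest, and $R(G-A)\subseteq R(G)$ for every $A\subseteq V$.

\paragraph{Asymptotics:} All limits are taken as $n\to\infty$, and {\em whp} means with probability $1-o(1)$.

\paragraph{Counting:} We use the inequalities $1-x\le e^{-x}$ and $\binom ab\le(ea/b)^b$. The latter shows that few graphs have at least as many edges as vertices.

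\begin{lemma}\label{lem:count}
For every $m\ge1$ there are at most $(e^2n)^m$ ways to choose a set $F$ of $m$ pairs with $|V(F)|\le m$, together with a set $A\subseteq V(F)$.
\end{lemma}

\begin{proof}
Let $t=\min(m,n)$. Choose a set of $t$ vertices to contain $V(F)$, and then choose $F$ and $A$ inside it. The number of choices is at most
\[
\binom nt\binom{\binom t2}{m}2^t\le\left(\frac{en}{t}\right)^m\left(\frac{et}{2}\right)^m2^m=(e^2n)^m.\qedhere
\]
\end{proof}

\section{The Main Theorem}

We first note that the $2$-core is large, even after half of the vertices are deleted.

\begin{lemma}\label{lem:core}
If $np\to\infty$, then whp $|R(G-A)|\ge \frac n4$ for every $A\subseteq V$ with $|A|\le \frac n2$.
\end{lemma}

\begin{proof}
If this fails for some $A$, then more than $\frac n4$ vertices of $G-A$ lie outside its $2$-core. They induce a forest, so $G$ has an independent set of size $t=\lceil n/8\rceil$. The probability of this is at most $2^n(1-p)^{\binom t2}\le 2^ne^{-\Omega(n^2p)}=o(1)$.
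\end{proof}

\begin{definition}
For $S\subseteq R(G)$, let $F_S$ be the set of edges of the $2$-core that have at least one end in $S$. We call $S$ {\em leafless} if every vertex of $V(F_S)$ lies in at least two edges of $F_S$.
\end{definition}

The next two lemmas are the promised bounds. The first says that a leafless set meets many edges.

\begin{lemma}\label{lem:many}
Let $np\to\infty$ and fix $K>0$. Then whp $|F_S|>K|S|$ for every leafless set $S\subseteq R(G)$ with $|S|\ge2$.
\end{lemma}

\begin{proof}
Suppose that the conclusion of Lemma~\ref{lem:core} holds and that $S$ is a counterexample. Write $F=F_S$ and $m=|F|\le K|S|$. We have $S\subseteq V(F)$, and summing the degrees in $F$ gives $|V(F)|\le m$. Let $A$ consist of any $\lfloor |S|/2\rfloor\ge|S|/3$ vertices of $S$. Then $(F,A)$ is one of the choices counted in Lemma~\ref{lem:count}, and $\frac m{3K}\le|A|\le\frac n2$. Moreover:
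\begin{enumerate}
\item[(a)] $F\subseteq E$.
\item[(b)] $|R(G-A)|\ge\frac n4$.
\item[(c)] Every edge of $G$ between $A$ and $R(G-A)$ belongs to $F$.
\end{enumerate}
To see (c), note that such an edge has both ends in $R(G)$ and one end in $S$.

Now fix any $(F,A)$ as in Lemma~\ref{lem:count} with $|A|\ge\frac m{3K}$. We bound the unconditional probability that $G$ satisfies (a), (b) and (c). Reveal the pairs in $F$ and the pairs disjoint from $A$. This determines $R(G-A)$ and decides (a) and (b). They both hold with probability at most $p^m$. When they do, at least $\frac{mn}{12K}-m$ of the pairs between $A$ and $R(G-A)$ lie outside $F$. These pairs have not been revealed, and (c) requires that none of them is an edge. So the probability in question is at most
\[
p^m\exp\left(-p\left(\frac{mn}{12K}-m\right)\right)\le\left(ep\cdot e^{-np/(12K)}\right)^m .
\]
By Lemmas~\ref{lem:count} and~\ref{lem:core}, a counterexample exists with probability at most
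\[
o(1)+\sum_{m\ge1}\left(e^3np\cdot e^{-np/(12K)}\right)^m ,
\]
which tends to $0$ because $np\to\infty$.
\end{proof}

The second says that the support of an automorphism meets few edges.

\begin{lemma}\label{lem:few}
Let $p\le n^{-\frac12-\epsilon}$ and fix an integer $L\ge\max(3,\frac1\epsilon)$. Then whp $|F_S|\le4L|S|$ whenever $S$ is the support of a nontrivial automorphism of the $2$-core.
\end{lemma}

\begin{proof}
Suppose that an automorphism $\pi$ of the $2$-core has support $S$ of size $s\ge2$, and that $|F_S|>4Ls$. Extend $\pi$ to a permutation of $V$ by fixing all vertices outside $R(G)$. Since $\pi$ permutes $F_S$, it splits $F_S$ into orbits. An orbit of length $1$ is an edge whose ends are swapped by $\pi$, so there are at most $s/2$ of these. The remaining orbits thus contain at least $3Ls$ edges. An orbit of length $\ell\ge2$ contains $\lfloor \ell/2\rfloor\ge \ell/3$ disjoint sets of the form $\{f,\pi(f)\}$. Hence, with $k=Ls$, there are pairs $f_1,\ldots,f_k$ that meet $S$ and such that
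\[
f_1,\ldots,f_k,\pi(f_1),\ldots,\pi(f_k)\ \text{ are $2k$ distinct edges of $G$.}
\]

Now fix any permutation $\pi$ of $V$ whose support $S$ has size $s$. At most $sn$ pairs meet $S$, so such $f_1,\ldots,f_k$ exist with probability at most
\[
\binom{sn}{k}p^{2k}\le\left(\frac{enp^2}{L}\right)^{Ls}\le n^{-2\epsilon Ls}\le n^{-2s}.
\]
At most $\binom ns s!\le n^s$ permutations have a support of size $s$. Therefore the conclusion fails with probability at most $\sum_{s\ge2}n^{-s}=O(n^{-2})$.
\end{proof}

It remains to set the two bounds against each other.

\begin{mainagain}
Fix $\epsilon>0$, and let $p=p(n)$ satisfy $np\to\infty$ and $p\le n^{-\frac12-\epsilon}$. Then whp the $2$-core of a $G(n,p)$ graph is rigid.
\end{mainagain}

\begin{proof}
Whp $G$ satisfies the conclusion of Lemma~\ref{lem:few}, and that of Lemma~\ref{lem:many} with $K=4L$. Suppose that its $2$-core has a nontrivial automorphism $\pi$. Let $S$ be the support of $\pi$, so that $|S|\ge2$.

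We claim that $S$ is leafless. A vertex of $S$ lies in at least two edges of the $2$-core, and these belong to $F_S$. A vertex $u\in V(F_S)\setminus S$ is fixed by $\pi$ and has a neighbor $v\in S$, so $\{u,v\}$ and $\{u,\pi(v)\}$ are two distinct edges of $F_S$. This proves the claim. The two lemmas now give $4L|S|<|F_S|\le4L|S|$, a contradiction.
\end{proof}

\section{Discussion and Open Problems}

The same proof shows that, for every fixed $r\ge2$, the $r$-core is rigid whp in the range of Theorem~\ref{thm:main}. Only Lemma~\ref{lem:core} needs a change. The vertices outside the $r$-core induce an $(r-1)$-degenerate graph, which is $r$-colorable, so one takes $t=\lceil n/(4r)\rceil$.

The proof is also quantitative. Adding the three error terms gives constants $C,c>0$, depending only on $\epsilon$, such that for $\frac Cn\le p\le n^{-\frac12-\epsilon}$ the $2$-core is rigid with probability at least $1-e^{-cnp}-O(n^{-2})$. For constant $np$ the probability of rigidity does not tend to $1$, since an isolated triangle appears with probability bounded away from zero.

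Unlike the arguments of \cite{LM17,AKM24,VZ24}, ours exhibits no invariant that tells the vertices apart, and so it gives no canonical labeling algorithm. It also says nothing when $np$ is a small constant. For every constant $np>1$, whp the automorphism group of the core of the giant component is generated by reflections of pendant cycles and exchanges of parallel paths \cite{VZ24}. It would be interesting to know whether a sharper count of leafless sets yields a short proof of that result too.

\end{document}
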